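\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\sca}[1]{\langle#1\rangle}
\newcommand{\mn}[1]{\|#1\|_{\mathrm m}}

\begin{document}

\title{Schur idempotents and sums of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Schur idempotent of norm $\gamma\geq 1$ is a signed sum of
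$\exp(O(\gamma\log 2\gamma))$ contractive Schur idempotents, improving on the
known bound $\exp(O(\gamma^4))$. The result holds over every separably acting
masa, and for every Schur multiplier with integer-valued symbol. We deduce it
from an exact rounding theorem for integer matrices and a localisation of their
Hilbert space factorisations.
\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

Cohen's idempotent theorem \cite{cohen}, extended to non-abelian groups by Host
\cite{host}, states that every idempotent in a Fourier--Stieltjes algebra is a
finite signed sum of indicator functions of cosets. Green and Sanders \cite{gs}
proved, for abelian groups, that the number of terms can be bounded in terms of
the norm $\gamma$ of the idempotent alone. Such a bound has to be at least
exponential in $\gamma$: half of a cyclic group of prime order $p$, taken as an
interval, has norm $O(\log p)$ and needs about $p/2$ cosets.

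Katavolos and Paulsen \cite{kp} asked whether Schur idempotents are built from
contractive ones in the same way. Eleftherakis, Levene and Todorov \cite{elt}
linked the problem to Arveson's distance formula, showing that every element of
the Boolean lattice generated by the contractive Schur idempotents has
hyperreflexive range. After work of Balla, Hambardzumyan and Tomon \cite{bht} and
of Goh and Hatami \cite{gh}, the problem was solved by Beke, Goh, Hatami, Jaffe
and Naylor \cite{bghjn}. They showed that a Schur idempotent of norm $\gamma$ is
a signed sum of $\exp(O(\gamma^4))$ contractive ones; the exponent $4$, in place
of their original $6$, was first obtained by Carenini (see \cite{bghjn}).

Our aim is to bring the exponent down to $1+o(1)$. We prove (Theorem
\ref{t_main}) that
\[ (2\gamma)^{C\gamma} \]
terms suffice, where $C$ is an absolute constant. This matches, up to a
logarithm in the exponent, the best rate that is possible in Cohen's theorem. In
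particular, an $n\times n$ Schur idempotent needs only $n^{o(1)}$ terms whenever
its norm is $o(\log n/\log\log n)$, a range which falls just short of the norm
of triangular truncation; the bound of \cite{bghjn} gives this conclusion for
norms that are $o((\log n)^{1/4})$.

The arguments of \cite{gh} and \cite{bghjn} pass to a set of columns on which
every row is almost constant, and such a step can cost a factor $2^{c\gamma^2}$.
Indeed, the matrix whose columns are all the vectors in $\{0,1\}^n$ has norm at
most $\sqrt n$, and its almost constant sets of columns have exponentially small
density. We use a step of this kind only in a preliminary reduction, whose cost
enters the final estimate through a logarithm. The main work is done instead by
subtracting integer matrices of low rank.

Section \ref{s_prel} contains background and notation. In Section
\ref{s_round}, we consider an integer matrix whose rows all have a substantial
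component in one subspace of small dimension. We cut it into a few rectangles,
on each of which it is the sum of an integer matrix of low rank and an integer
matrix whose norm is smaller by an absolute constant (Theorem \ref{t_round}). No
approximation is involved, so the procedure can be repeated without accumulating
errors.

In Section \ref{s_loc}, we show that a matrix with at most $D$ non-zero entries
in each row and column breaks into a few block diagonal pieces, whose blocks
either have smaller norm or are of the kind treated in Section \ref{s_round}.
Induction on the norm then yields a decomposition with
$(2\gamma\log_2 2D)^{C\gamma}$ terms (Theorem \ref{t_degree}).

In Section \ref{s_red}, we reduce to the case where $\log D=O(\gamma^6)$. The
scheme of splitting a column into an average and a remainder is that of
\cite{gs}, \cite{gh} and \cite{bghjn}. The new point is that, by working in a
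Hilbert space which is also an algebra, we make both parts exactly
integer-valued while keeping control of their norms. The main theorem is
assembled in Section \ref{s_main}.

We do not determine the optimal number of terms; the best lower bound known to
us is quadratic in $\gamma$ \cite{spiky}. Our decomposition does not respect
group symmetries, and so gives no new bound in Cohen's theorem itself.

\section{Preliminaries}\label{s_prel}

We fix a masa $\cl D$ on a separable Hilbert space $H$, and realise it as the
multiplication algebra of $H=L^2(\Omega)$ for a standard measure space $\Omega$.
A \emph{Schur multiplier} is a weak* continuous $\cl D$-bimodule map $\Phi$ on
$\cl B(H)$. It multiplies the kernels of Hilbert--Schmidt operators by a bounded
function $\varphi$, called its \emph{symbol}. By Haagerup's theorem (see
\cite{kp}), there are measurable maps $u,v:\Omega\to\ell^2$ such that, almost
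everywhere,
\begin{equation}\label{eq_haag}
\varphi(x,y)=\sca{u(x),v(y)},\qquad \|u(x)\|^2\leq\|\Phi\|,\qquad
\|v(y)\|^2\leq\|\Phi\|.
\end{equation}
If $\varphi$ is real then we may regard $\ell^2$ as a real Hilbert space. The
idempotent Schur multipliers, that is, those whose symbol takes values in
$\{0,1\}$, form a Boolean lattice $\fI$. We write $\fI_1$ for the set of its
contractive elements. These are the maps $T\mapsto\sum_i Q_iTP_i$, where $(P_i)$
and $(Q_i)$ are families of mutually orthogonal projections in $\cl D$ \cite{kp}.

Until Section \ref{s_main}, all matrices are real and finite, with rows indexed
by $X$ and columns by $Y$, and all Hilbert spaces are finite dimensional. We
write $\mn M$ for the Schur multiplier norm of a matrix $M$. It is the minimum of
$\max_x\|u_x\|\max_y\|v_y\|$ over all representations
$M(x,y)=\sca{u_x,v_y}$ in a real Hilbert space (see \cite{pisier}). Thus
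$\mn M\leq\gamma$ precisely when $M$ has a \emph{$\gamma$-factorisation}, by
which we mean such a representation with $\|u_x\|^2\leq\gamma$ and
$\|v_y\|^2\leq\gamma$ for all $x,y$. The entries of $M$ are bounded by $\mn M$,
so an integer matrix of norm less than $1$ is zero.

We always assume that $\gamma\geq1$. The letter $C$ denotes a positive absolute
constant, which may change from one occurrence to the next. Projections are
orthogonal, $P^\perp=I-P$, and $\xi\otimes\xi$, when used as an operator, is the
map $\eta\mapsto\sca{\eta,\xi}\xi$. The \emph{size} of a matrix is
$\max\{|X|,|Y|\}$, and its \emph{degree} is the largest number of non-zero
entries in a row or a column.

A subset of $X\times Y$ is \emph{blocky} if it is a union of rectangles, called
its \emph{blocks}, no two of which share a row or a column. A \emph{blocky
matrix} is the indicator function of a (possibly empty) blocky set; these are
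the symbols of the contractive Schur idempotents. For an integer matrix $M$, let
$\beta(M)$ be the least $L$ such that
\[ M=\sum_{j=1}^L(B_j-B_j') \]
for some blocky matrices $B_j$ and $B_j'$. The next remark follows directly from
the definitions.

\begin{remark}\label{r_beta}
(i) The function $\beta$ is subadditive and invariant under transposition. It
does not increase when rows or columns are deleted or repeated, or when zero
rows or columns are added.

(ii) If the support of $M$ is covered by $q$ pairwise disjoint blocky sets, then
$\beta(M)\leq q\max_R\beta(M|_R)$, where $R$ ranges over the blocks of these
sets.
\end{remark}

The following estimate is obtained by the argument of Hambardzumyan, Lovett and
Shirley \cite{hls}, which we include for completeness.

\begin{lemma}\label{l_rank}
Let $r,h\geq1$. If $M$ is an integer matrix of rank at most $r$ whose entries
have modulus at most $h$, then $\beta(M)\leq(2rh)^C$.
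\end{lemma}
\begin{proof}
Choose a maximal family of rows $w_1,\dots,w_s$ whose $2^s$ subset sums are
distinct. A vector in the row space is determined by some fixed set of at most
$r$ coordinates. Hence $2^s\leq(2sh+1)^r$, and so $s\leq(2rh)^C$. By maximality,
$M(x,y)=\sum_j\epsilon_j(x)w_j(y)$ with $\epsilon_j(x)\in\{0,\pm1\}$. Each term
is a signed sum of at most $4h$ indicator functions of rectangles.
\end{proof}

\section{Rounding to matrices of low rank}\label{s_round}

In this section, we show how to remove a low dimensional part of a factorisation
without leaving the class of integer matrices. Integrality enters through the
following lemma.

\begin{lemma}\label{l_chain}
Let $W$ be an integer matrix with rows $w_1,\dots,w_k$, and let $\Lambda_i$ be
the additive group generated by $w_1,\dots,w_i$, with $\Lambda_0=\{0\}$. The
number of indices $i$ for which $w_i\notin\Lambda_{i-1}$ is at most
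$\log_2\det(I+WW^*)$. In particular, so is the rank of $W$.
\end{lemma}
\begin{proof}
Let $d_i$ be the distance from $w_i$ to the real span of $\Lambda_{i-1}$. Let $r$
be the number of $i$ with $d_i\neq0$, and $s$ the number of $i$ with $d_i=0$ and
$w_i\notin\Lambda_{i-1}$. The covolume of $\Lambda_i$ in its span starts at $1$,
is multiplied by $d_i$ at a step of the first kind, and is divided by at least
$2$ at a step of the second kind. It ends at a value not less than $1$, since
its square is a positive integer. Thus $\prod_{d_i\neq0}d_i\geq2^s$. The matrix
$I+WW^*$ is the Gram matrix of the vectors $w_i\oplus e_i$, where $(e_i)$ is
orthonormal, so the Gram--Schmidt process gives
\[ \det(I+WW^*)\geq\prod_i(1+d_i^2)\geq\prod_{d_i\neq0}2d_i\geq2^{r+s}.\qedhere \]
\end{proof}

For the rest of the section, $M$ is an integer matrix with a
$\gamma$-factorisation $(u_x),(v_y)$, and $E$ is a projection such that
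\begin{equation}\label{eq_E}
\rank E\leq n\quad\mbox{and}\quad\|Eu_x\|^2\geq\tfrac12,\qquad x\in X.
\end{equation}

\begin{definition}
A rectangle $R\subseteq X\times Y$ will be called \emph{$k$-good} if
$M|_R=M'+M''$, where $M'$ and $M''$ are integer matrices, $\rank M'\leq k$ and
$\mn{M''}\leq\gamma-\frac18$.
\end{definition}

Note that the entries of $M'$ then have modulus at most $2\gamma$, and that
subrectangles of $k$-good rectangles are $k$-good.

\begin{proposition}\label{p_round}
There is an absolute constant $C_1$ with the following property. For all
probability measures $\mu$ on $X$ and $\nu$ on $Y$, there is a
$C_1^\gamma n$-good rectangle $A\times B$ with
$\mu(X\setminus A)+\nu(Y\setminus B)\leq\frac1{10}$.
\end{proposition}
\begin{proof}
Set $\delta=10^{-3}$, $\psi(s)=\log_2(1+s^2)$ and
\[ S=\int u_x\otimes u_x\,d\mu,\qquad S'=\int v_y\otimes v_y\,d\nu,\qquad
T=E^\perp(S+S')E^\perp. \]
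Let $(\sigma_j)$ be the singular values of $S^{1/2}S'^{1/2}$ and $(\lambda_j)$
the eigenvalues of $T$; then $\sum_j\sigma_j\leq\gamma$ and
$\sum_j\lambda_j\leq2\gamma$. Since $\psi(s)/s\leq C\min\{s,s^{-1/2}\}$, we have
$\sum_{t\in\bb Z}2^{-t}\psi(2^ts)\leq Cs$ for $s\geq0$. It follows that all but
at most $C\gamma/\delta$ of the powers $k$ of $2$ satisfy
\begin{equation}\label{eq_gap}
\sum_j\psi(k\sigma_j)+\sum_j\psi(k\lambda_j)\leq\delta k.
\end{equation}
Fix such a $k$ with $n/\delta\leq k\leq C_1^\gamma n$.

Let $P$ be the sum of $E$ and the spectral projection of $T$ for the interval
$(1/k,\infty)$. By (\ref{eq_gap}), $\rank P\leq n+\delta k\leq2\delta k$. Put
$\Delta(x,y)=\sca{P^\perp u_x,v_y}$. The positive operators $P^\perp SP^\perp$
and $P^\perp S'P^\perp$ are dominated by $P^\perp TP^\perp$, and
$s^2\leq\psi(s)$ on $[0,1]$. Therefore
\begin{equation}\label{eq_tail}
\iint\Delta^2\,d\mu\,d\nu=\tr(P^\perp SP^\perp S')
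\leq\sum_{\lambda_j\leq1/k}\lambda_j^2\leq\frac\delta k.
\end{equation}

Choose rows $x_1,\dots,x_k$ with law $\mu$ and columns $y_1,\dots,y_k$ with law
$\nu$, all independently, and let $W=(M(x_i,y_j))_{i,j}$. If
$U=\sum_iu_{x_i}\otimes u_{x_i}$ and $V=\sum_jv_{y_j}\otimes v_{y_j}$, then
\[ \det(I+WW^*)=\det(I+U^{1/2}VU^{1/2})=\det(I+V^{1/2}UV^{1/2}). \]
The logarithm of this quantity is concave in each of $U$ and $V$, so two
applications of Jensen's inequality give
\begin{equation}\label{eq_det}
\bb E\log_2\det(I+WW^*)\leq\sum_j\psi(k\sigma_j)\leq\delta k.
\end{equation}
Write $w(x)=(M(x,y_j))_{j=1}^k$ and $z(x)=w(x)\oplus Pu_x$. Let $A$ be the set
of rows $x$ such that
\begin{itemize}
\item[(a)] $w(x)$ is an integer combination of $w(x_1),\dots,w(x_k)$; and
\item[(b)] $z(x)=\sum_i\alpha_i(x)z(x_i)$ for some real numbers $\alpha_i(x)$
with $\sum_i\alpha_i(x)^2\leq1$.
\end{itemize}
Let $B$ be the set of columns $y$ such that
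\begin{itemize}
\item[(c)] there are real numbers $b_j(y)$ with
$M(x_i,y)=\sum_jb_j(y)M(x_i,y_j)$ for all $i$; and
\item[(d)] $\sum_i\Delta(x_i,y)^2\leq\frac1{64}$.
\end{itemize}

We estimate the probability that a further independent row $x_0$, or column
$y_0$, violates these conditions. The probability that a random row of $W$ lies
outside the group generated by $i$ independent earlier ones is a non-increasing
function of $i$. By Lemma \ref{l_chain} and (\ref{eq_det}), its first $k$ values
have sum at most $\delta k$. Hence (a) fails with probability at most $\delta$.
The same argument for $W^*$ shows that (c) fails with probability at most
$\delta$. By (\ref{eq_tail}), (d) fails with probability at most $64\delta$.

For (b), let $Q$ be the projection of $\bb R^{k+1}$ onto the column space of the
matrix with rows $z(x_0),\dots,z(x_k)$. The vector $r=Q^\perp e_0$ satisfies
\[ \sum_{i=0}^kr_iz(x_i)=0\quad\mbox{and}\quad r_0=\|r\|^2=1-Q_{00}. \]
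If $Q_{00}\leq\frac12$, then (b) holds for $x_0$ with $\alpha_i=-r_i/r_0$, since
$\sum_{i\geq1}\alpha_i^2=(1-r_0)/r_0\leq1$. By symmetry, Lemma \ref{l_chain} and
(\ref{eq_det}),
\[ \bb E\,Q_{00}=\frac{\bb E\rank Q}{k+1}
\leq\frac{1+\bb E\rank W+\rank P}{k+1}\leq4\delta. \]
Thus (b) fails with probability at most $8\delta$. We may therefore fix the
sample so that $\mu(X\setminus A)+\nu(Y\setminus B)\leq74\delta<\frac1{10}$.

On $A\times B$, define $M'(x,y)=\sum_jb_j(y)M(x,y_j)$; clearly
$\rank M'\leq k$. By (c),
\[ w(x)=\sum_ic_iw(x_i)\quad\Longrightarrow\quad M'(x,y)=\sum_ic_iM(x_i,y). \]
Using the coefficients from (a), we see that $M'$ is an integer matrix. Using
those from (b), we obtain
\[ M'(x,y)=\sum_i\alpha_i(x)\big(\sca{Pu_{x_i},v_y}+\Delta(x_i,y)\big)
=\sca{Pu_x,v_y}+\sum_i\alpha_i(x)\Delta(x_i,y). \]
By (b) and (d), the last sum defines a matrix of multiplier norm at most
$\frac18$. Since $P\geq E$, condition (\ref{eq_E}) gives
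$\|P^\perp u_x\|^2\leq\gamma-\frac12$, and hence
\[ \mn{M|_{A\times B}-M'}\leq\sqrt{\gamma\big(\gamma-\tfrac12\big)}+\tfrac18
\leq\gamma-\tfrac18.\qedhere \]
\end{proof}

We next remove the exceptional rows and columns. The device used for this
combines Valiant's amplification by iterated majorities \cite{valiant} with the
passage from formulae to protocols of Karchmer and Wigderson \cite{kw}.

\begin{theorem}\label{t_round}
Suppose that (\ref{eq_E}) holds and that $M$ has size at most $N$. Then
$X\times Y$ is a disjoint union of at most $(2\log_22N)^4$ rectangles, each of
which is $C_1^\gamma n$-good.
\end{theorem}
\begin{proof}
Every probability measure on the disjoint union of $X$ and $Y$ is a convex
combination of one on $X$ and one on $Y$. By Proposition \ref{p_round} and the
minimax theorem, there is a random $C_1^\gamma n$-good rectangle which omits any
given row, and any given column, with probability at most $\frac1{10}$.

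Let $h$ be the least non-negative integer with $2^h\geq\log_22N$, and place
independent copies of this rectangle at the leaves of a ternary tree of height
$h$. To each inner vertex assign the rectangle formed by the rows, and the
columns, that belong to the rectangles of at least two of its children. If a
given row or column is omitted at height $j$ with probability $p_j$, then
$p_{j+1}\leq3p_j^2$. Thus $3p_h\leq(0.3)^{2^h}\leq1/(2N)$, and we may choose the
leaves so that the rectangle at the root is $X\times Y$.

Consider a subrectangle of the rectangle at an inner vertex. Divide its rows
into three classes by choosing, for each row, two children that contain it, and
do the same for its columns. Any two pairs of children intersect, so each of the
nine resulting rectangles lies in the rectangle of a child. Descending from the
root, we partition $X\times Y$ into at most $9^h\leq(2\log_22N)^4$ subrectangles
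of the rectangles at the leaves.
\end{proof}

\section{Localisation}\label{s_loc}

In this section, we reduce matrices of bounded degree to matrices that satisfy
(\ref{eq_E}); the outcome is Theorem \ref{t_degree}. We write $a\lesssim b$ if
$a\leq(2\gamma)^Cb$, both for numbers and for positive operators.

\begin{lemma}\label{l_step}
There is a number $\kappa=\kappa(\gamma)\in(0,\frac12]$, with
$\kappa^{-1}\lesssim1$, for which the following holds. Let $M$ be a non-zero
integer matrix with a $\gamma$-factorisation, and let $d$ be the largest number
of non-zero entries in a column. Then there exist finitely many projections
$P_j$ and sets $X_j\subseteq X$ such that
\begin{itemize}
\item[(i)] $\rank P_j\lesssim1$, $|X_j|\lesssim d$ and $\sum_jP_j\lesssim I$;
\item[(ii)] for every column $y$ with at least $d/2$ non-zero entries, there is a
$j$ such that at least $\kappa d$ rows $x\in X_j$ satisfy $M(x,y)\neq0$ and
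$|\sca{P_ju_x,v_y}|\geq\frac12$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S=\sum_xu_x\otimes u_x$, let $\Pi$ be its spectral projection for
$[0,16\gamma^3d]$, and set $w_x=\Pi u_x$. Since
$\sca{Sv_y,v_y}=\sum_xM(x,y)^2\leq\gamma^2d$, we have
$\|\Pi^\perp v_y\|^2\leq1/(16\gamma)$. Thus
\begin{equation}\label{eq_w}
|\sca{w_x,v_y}-M(x,y)|\leq\tfrac14\quad\mbox{for all $x,y$, and}\quad
\sum_xw_x\otimes w_x\lesssim dI.
\end{equation}
Put $\tau=1/(4\sqrt\gamma)$, $\epsilon=\tau^2/(2\gamma)$ and
$\kappa=\epsilon\tau/(64\gamma^{3/2})$, and call the columns appearing in (ii)
\emph{heavy}.

Let $y$ be heavy, and choose a set $N_y$ of at least $d/4$ rows on which
$M(\cdot,y)$ is non-zero and of constant sign. Pairing with $v_y$ and using
(\ref{eq_w}), we see that $\|\sum_{x\in N_y}w_x\|\geq2\tau|N_y|$. Let $A_y$
maximise $\|\sum_{x\in A}w_x\|-\tau|A|$ over the subsets $A$ of $N_y$, and write
$s_y=\sum_{x\in A_y}w_x$. The maximum is at least $\tau d/4$, so
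$\|s_y\|\geq\tau|A_y|$ and $|A_y|\geq d/(16\gamma)$. The unit vector
$e_y=s_y/\|s_y\|$ therefore satisfies
\begin{equation}\label{eq_avg}
|\sca{e_y,\xi}|\leq\frac1{\tau|A_y|}\sum_{x\in A_y}|\sca{w_x,\xi}|
\quad\mbox{for every vector }\xi.
\end{equation}
For $x\in A_y$, maximality gives
$\sca{s_y-w_x,e_y}\leq\|s_y-w_x\|\leq\|s_y\|-\tau$, and hence
$\sca{w_x,e_y}\geq\tau$.

Let $J$ be a maximal set of heavy columns such that
$|\sca{e_j,e_{j'}}|\leq\epsilon$ for distinct $j,j'\in J$. If a row $x$ lies in
$m$ of the sets $A_j$, $j\in J$, then pairing $w_x$ with the sum of the
corresponding vectors $e_j$ yields $m^2\tau^2\leq\gamma(m+m^2\epsilon)$. Thus
$m\leq32\gamma^2$. By (\ref{eq_avg}), the Cauchy--Schwarz inequality and
(\ref{eq_w}),
\begin{equation}\label{eq_bessel}
\sum_{j\in J}\sca{e_j,\xi}^2\lesssim\frac1d\sum_x\sca{w_x,\xi}^2\lesssim\|\xi\|^2.
\end{equation}

For $j\in J$, let
\[ X_j=\{x:|\sca{w_x,e_j}|\geq\epsilon\tau/2\},\qquad
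S_j=\sum_{x\in X_j}w_x\otimes w_x, \]
and let $P_j$ be the spectral projection of $S_j$ for
$[\kappa d/(16\gamma),\infty)$. By (\ref{eq_w}), $|X_j|\lesssim d$. By
(\ref{eq_bessel}), the number of sets $X_j$ containing a given row is
$\lesssim1$, so $\sum_jS_j\lesssim dI$. As $P_j\lesssim S_j/d$ and
$\tr S_j\leq\gamma|X_j|$, we obtain (i).

Now let $y$ be heavy. By the maximality of $J$, there is a $j\in J$ with
$|\sca{e_y,e_j}|>\epsilon$. By (\ref{eq_avg}), the mean of $|\sca{w_x,e_j}|$ over
$A_y$ is at least $\epsilon\tau$. Each term is at most $\sqrt\gamma$, so
\[ |A_y\cap X_j|\geq\frac{\epsilon\tau}{2\sqrt\gamma}|A_y|\geq2\kappa d. \]
On the other hand,
\[ \sum_{x\in X_j}\sca{P_j^\perp w_x,v_y}^2
=\sca{S_jP_j^\perp v_y,P_j^\perp v_y}\leq\frac{\kappa d}{16}, \]
so $|\sca{P_j^\perp w_x,v_y}|>\frac14$ for at most $\kappa d$ rows $x\in X_j$. By
(\ref{eq_w}), the other rows in $A_y\cap X_j$ satisfy
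$|\sca{P_jw_x,v_y}|\geq\frac12$. Finally, $P_j\leq\Pi$, and so $P_jw_x=P_ju_x$.
\end{proof}

In the next two statements, $M$ is an integer matrix of degree at most $D$, where
$D\geq1$, with a $\gamma$-factorisation, and $q=2\gamma\log_22D$.

\begin{lemma}\label{l_frame}
There are finitely many projections $P_i$, pairwise disjoint sets
$A_i\subseteq X$ and pairwise disjoint sets $B_i\subseteq Y$ such that
\begin{itemize}
\item[(i)] $\rank P_i\leq q^C$, $\sum_iP_i\leq q^CI$ and
$|A_i|,|B_i|\leq(2\gamma D)^C$;
\item[(ii)] $\|P_iu_x\|^2\geq\frac12$ for $x\in A_i$, and
$\|P_iv_y\|^2\geq\frac12$ for $y\in B_i$;
\item[(iii)] if $M(x,y)\neq0$, then $x\in\bigcup_iA_i$ or $y\in\bigcup_iB_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma \ref{l_step}. Delete every row $x$ for which there is a $j$ with
$x\in X_j$ and $\|P_ju_x\|^2\geq\frac12$, placing it in $A_j$ for one such $j$.
At the same time, delete every column $y$ for which there is a $j$ such that $y$
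has a non-zero entry in $X_j$ and $\|P_jv_y\|^2\geq\frac12$, placing it in $B_j$
for one such $j$. Note that $|A_j|\leq|X_j|$ and $|B_j|\leq D|X_j|$.

Suppose that a heavy column $y$ survives, and take $j$ as in Lemma
\ref{l_step}(ii). Then $\|P_jv_y\|^2<\frac12$, so each of the rows provided
there satisfies $\|P_ju_x\|^2\geq\frac12$ and has been deleted. Hence every
column of the remaining submatrix has at most $(1-\kappa)d$ non-zero entries.
Repeat the procedure on this submatrix. After at most $1+\kappa^{-1}\log D$
rounds the remaining submatrix is zero, and the projections and sets from all
the rounds have the required properties.
\end{proof}

\begin{proposition}\label{p_part}
The support of $M$ is covered by at most $q^C$ pairwise disjoint blocky sets,
each block $R$ of which satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $\mn{M|_R}\leq\gamma-\frac18$;
\item[(ii)] $M|_R$ has size at most $(2\gamma D)^C$, and either it or its
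transpose satisfies (\ref{eq_E}) with $n=q^C$.
\end{itemize}
\end{proposition}
\begin{proof}
We use the notation of Lemma \ref{l_frame}, and set $X'=\bigcup_iA_i$. The support
of $M$ lies in the union of the disjoint rectangles $X'\times Y$ and
$(X\setminus X')\times\bigcup_iB_i$. We treat the first; the second is handled
by exchanging rows and columns.

Let $Y_i$ be the set of columns with a non-zero entry in $A_i$. Then
$|Y_i|\leq D|A_i|$, and each column lies in at most $D$ of these sets. We may
therefore greedily choose colours $c(i)\in\{1,\dots,2^\ell\}$, where
$2^\ell\leq(2\gamma D)^C$, so that distinct indices of the same colour have
disjoint sets $Y_i$. For a column $y$ and a dyadic interval
$J\subseteq\{1,\dots,2^\ell\}$, let
\[ \omega_y(J)=\sum_{c(i)\in J}\|P_iv_y\|^2. \]
The total mass of $\omega_y$ is at most $q^C$. Call $J$ \emph{$y$-small} if it is
a singleton or $\omega_y(J)\leq1/(64\gamma)$. The maximal $y$-small dyadic
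intervals partition the set of colours. Each of them, unless it is the whole
set, has a dyadic parent of mass greater than $1/(64\gamma)$; hence there are at
most $q^C$ of any given length.

Let $\Gamma_{a,m}$ consist of the pairs $(x,y)$ such that $x\in A_i$ and $c(i)$
lies in the $m$-th maximal $y$-small interval of length $2^a$. These sets
partition $X'\times Y$, and at most $(\ell+1)q^C\leq q^{C}$ of them are non-empty.
Each is blocky, with one block for each dyadic interval $J$ of length $2^a$: its
rows are those in $\bigcup_{c(i)\in J}A_i$, and its columns are those $y$ whose
$m$-th interval of this length is $J$.

Suppose that $a\geq1$, and consider the block associated with $J$. Write
\[ M(x,y)=\sca{P_i^\perp u_x,v_y}+\sca{u_x,P_iv_y},\qquad x\in A_i,\ c(i)\in J. \]
The first term defines a matrix of norm at most
$\sqrt{\gamma(\gamma-1/2)}\leq\gamma-\frac14$. The second factors through a
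direct sum of copies of the Hilbert space: send $x\in A_i$ to $u_x$, placed in
the $i$-th summand, and send $y$ to $(P_iv_y)_{c(i)\in J}$. Its norm is thus at
most $\max_y\sqrt{\gamma\,\omega_y(J)}\leq\frac18$, and (i) holds.

If $a=0$, so that $J$ is a single colour, replace the block by its intersections
with the rectangles $A_i\times Y_i$ of that colour. These rectangles have no
rows or columns in common, and no non-zero entry of $M$ is lost. Each new block
satisfies (ii), with $E=P_i$.
\end{proof}

\begin{theorem}\label{t_degree}
If $D\geq1$ and $M$ is an integer matrix of degree at most $D$ with
$\mn M\leq\gamma$, then
\[ \beta(M)\leq(2\gamma\log_22D)^{C\gamma}. \]
\end{theorem}
\begin{proof}
Let $N\leq(2\gamma D)^C$ be the bound on the size in Proposition
\ref{p_part}(ii), and set $p=2\gamma\log_22N$; note that
$p\leq(2\gamma\log_22D)^C$. For $g\leq\gamma$, let $F(g)$ be the supremum of
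$\beta$ over the integer matrices of norm at most $g$ and size at most $N$. Let
$G(g)$ be the corresponding supremum over those of degree at most $D$. Both
vanish for $g<1$.

Let $1\leq g\leq\gamma$. Apply Proposition \ref{p_part}, with $g$ and $N$ in
place of $\gamma$ and $D$, to a matrix of norm at most $g$ and size at most $N$.
On a block of type (i), the value of $\beta$ is at most $F(g-\frac18)$. By
Theorem \ref{t_round}, a block of type (ii) splits into at most $p^C$ rectangles.
On each of these, the matrix is the sum of an integer matrix of norm at most
$g-\frac18$ and an integer matrix of rank at most $C_1^\gamma p^C$ with entries
bounded by $2\gamma$. By Lemma \ref{l_rank} and Remark \ref{r_beta},
\[ F(g)\leq p^C\big(F(g-\tfrac18)+p^{C\gamma}\big). \]
At most $8\gamma$ iterations of this inequality give
$F(\gamma)\leq p^{C\gamma}$.

For a matrix of degree at most $D$, the blocks of type (i) again have degree at
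most $D$, while those of type (ii) have size at most $N$. Hence
\[ G(g)\leq p^C\big(G(g-\tfrac18)+F(\gamma)\big), \]
and iterating once more we obtain $G(\gamma)\leq p^{C\gamma}$.
\end{proof}

\section{Reduction to bounded degree}\label{s_red}

In this section, we show that an arbitrary integer matrix can be replaced by one
of degree $\exp(O(\gamma^6))$ and comparable norm. The key lemma of \cite{bghjn}
produces almost integer-valued matrices. Since Theorem \ref{t_degree} needs a
bound on the norm of an exactly integer-valued matrix, we first build a space in
which rounding errors can be estimated in norm.

Fix an integer matrix $M$ with $\mn M\leq\gamma$. Let $f_y\in\bb R^X$ be its
columns, and let $s>0$ be such that $\sum_xf_y(x)^2\leq s$ for every $y$.

\begin{lemma}\label{l_alg}
There is a Hilbert space norm on $\cl A=\bb R^X$ such that
\begin{itemize}
\item[(i)] $\|f_y\|\leq2\gamma$ for all $y\in Y$;
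\item[(ii)] $|f(x)|\leq\sqrt2\|f\|$ and $\sum_xf(x)^2\leq s\|f\|^2$ for all
$f\in\cl A$;
\item[(iii)] pointwise multiplication, as a linear map $m$ from the Hilbert space
tensor product $\cl A\otimes\cl A$ to $\cl A$, has norm at most $2$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $M(x,y)=\sca{u_x,v_y}$ with $\|u_x\|\leq1$ and $\|v_y\|\leq\gamma$. Let
$K_0$ be the average of the identity matrix and the Gram matrix of $(u_x)$, and
set $K_{n+1}=K_0+\frac14K_n\circ K_n$, where $\circ$ is the entrywise product. By
the Schur product theorem, $(K_n)$ increases in the operator order, and its
diagonal entries are at most $2$. Its limit $K$ is thus positive and invertible,
and $K=K_0+\frac14K\circ K$.

Let $\|f\|_K=\|K^{-1/2}f\|_2$; then $|f(x)|\leq\sqrt2\|f\|_K$. A linear map $L$
from a Hilbert space to $\bb R^X$ has norm at most $c$ with respect to
$\|\cdot\|_K$ precisely when $LL^*\leq c^2K$. Applied to the map
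$v\mapsto(\sca{u_x,v})_x$, this gives $\|f_y\|_K\leq\sqrt2\gamma$. Applied to $m$,
for which $mm^*=K\circ K\leq4K$, it gives
$\|m(T)\|_K\leq2\|T\|_{K\otimes K}$.

Now set $\|f\|^2=\|f\|_K^2+s^{-1}\|f\|_2^2$. Properties (i) and (ii) are clear.
For $T\in\bb R^{X\times X}$, we have $m(T)(x)=T(x,x)$, and so
\[ \|m(T)\|^2\leq4\|T\|_{K\otimes K}^2+2s^{-1}\sum_x\|T(x,\cdot)\|_K^2
\leq4\|T\|_{\cl A\otimes\cl A}^2.\qedhere \]
\end{proof}

It follows from (iii) that multiplication $\cl A^{\otimes k}\to\cl A$ has norm at
most $2^{k-1}$. The same bounds hold in the complexification of $\cl A$.

\begin{definition}
A non-zero integer-valued function $f\in\cl A$ will be called \emph{reducible} if
$f=g+h$, where $g$ and $h$ are non-zero, integer-valued and
\[ \|g\|^2+\|h\|^2\leq\|f\|^2+\tfrac14. \]
Otherwise, it will be called \emph{irreducible}.
\end{definition}

\begin{remark}\label{r_irr}
By Lemma \ref{l_alg}(ii), a non-zero integer-valued function has squared norm at
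least $\frac12$. In a splitting as above, $\|g\|^2$ and $\|h\|^2$ are therefore at
most $\|f\|^2-\frac14$. By induction, every non-zero integer-valued $f$ is a sum
of at most $4\|f\|^2-1$ irreducible functions, each of norm at most $\|f\|$.
\end{remark}

\begin{lemma}\label{l_irr}
For each $x\in X$, there are at most $\exp(C\gamma^6)$ irreducible functions $f$
with $\|f\|\leq2\gamma$ and $f(x)\neq0$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to bound the finite set $\cl F$ of such functions with
$f(x)\geq1$, which we may assume is non-empty. Put $\rho=2\gamma$, $t=C_2\rho$ and
$\theta=t^2\rho^2$, where $C_2$ is a sufficiently large absolute constant. For a
probability measure $\nu$ on $\cl F$, let $a_\nu$ be its mean and $\Ent(\nu)$ its
entropy. Choose $\nu$ to maximise $\Ent(\nu)+\theta\|a_\nu\|^2$, and write
$a=a_\nu$. Comparison with the uniform measure shows that
\begin{equation}\label{eq_ent}
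\Ent(\nu)\geq\log|\cl F|-\theta\rho^2.
\end{equation}
The maximiser has full support, and stationarity shows that $\nu(f)$ is
proportional to $\exp(2\theta\sca{f,a})$. Consequently, replacing $\nu$ by
another probability measure $\nu'$ changes the functional by
$\theta\|a_{\nu'}-a\|^2-D(\nu'\|\nu)$, where $D(\nu'\|\nu)$ is the relative
entropy. This change is not positive.

Let $f$ have law $\nu$, and put $p=f-a$. Given $\xi\in\cl A$, take $\nu'$
proportional to $e^{\sca{\xi,p}}\nu$. Then
\begin{equation}\label{eq_subg}
\log\bb E\,e^{\sca{\xi,p}}=\sca{\xi,a_{\nu'}-a}-D(\nu'\|\nu)
\leq\frac{\|\xi\|^2}{4\theta}.
\end{equation}
If $p'$ is an independent copy of $p$, then $\|p'\|\leq2\rho$, and
(\ref{eq_subg}) gives
\[ \sum_{k\geq0}\frac{t^k}{k!}\|\bb E\,p^{\otimes k}\|^2
=\bb E\,e^{t\sca{p,p'}}\leq e. \]
Hence the pointwise powers of $p$ satisfy
$\|\bb E\,p^k\|\leq2^k\sqrt{k!}\,t^{-k/2}$. Since $\bb E\,p=0$, the function
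$w=\bb E\,e^{2\pi ip}-1$ satisfies
\[ \|w\|\leq\sum_{k\geq2}\frac{(4\pi)^kt^{-k/2}}{\sqrt{k!}}\leq\frac Ct. \]
For $C_2$ large, the power series for $\log(1+w)$ therefore converges, and its
sum has norm at most $C/t$; here $C$ does not depend on $C_2$. As $f$ is
integer-valued, $1+w=e^{-2\pi ia}$. Thus
\[ g=a+\frac1{2\pi i}\log(1+w) \]
satisfies $e^{2\pi ig}=1$, and so is integer-valued. Moreover
$\|g-a\|\leq C/t$. For $C_2$ large, it follows that $\|g\|\leq2\rho$, that
$|\sca{g,g-a}|\leq\frac1{16}$ and, since $a(x)\geq1$, that $g\neq0$.

By (\ref{eq_subg}) with $\xi=-tg$, the probability that
$\sca{g,p}<-\frac1{16}$ is at most $e^{1-t/16}\leq\frac12$. With probability at
least $\frac12$, we therefore have $\sca{g,f-g}\geq-\frac18$, that is,
\[ \|g\|^2+\|f-g\|^2\leq\|f\|^2+\tfrac14. \]
As $f$ is irreducible, this forces $f=g$. So $\nu$ has an atom of mass at least
$\frac12$, whence $\Ent(\nu)\leq\log2+\frac12\log|\cl F|$. By (\ref{eq_ent}),
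$\log|\cl F|\leq2\theta\rho^2+2\log2\leq C\gamma^6$.
\end{proof}

\begin{proposition}\label{p_red}
For every non-zero integer matrix $M$ with $\mn M\leq\gamma$, there is an integer
matrix $M_0$ of degree at most $\exp(C\gamma^6)$ such that
\[ \mn{M_0}\leq8\gamma\quad\mbox{and}\quad\beta(M)\leq C\gamma^4\beta(M_0). \]
\end{proposition}
\begin{proof}
Let $M_1$ be the matrix whose columns are the irreducible functions of norm at
most $2\gamma$. By Lemma \ref{l_alg}(ii), $\mn{M_1}\leq2\sqrt2\gamma$, and the sum
of the squares of the entries in any column of $M_1$ is at most $4\gamma^2s$. By
Lemma \ref{l_irr}, each row of $M_1$ has at most $\exp(C\gamma^6)$ non-zero
entries. By Lemma \ref{l_alg}(i) and Remark \ref{r_irr}, $M$ is a sum of at most
$16\gamma^2$ matrices, each of whose columns is either zero or a column of $M_1$.
Thus $\beta(M)\leq16\gamma^2\beta(M_1)$.

Apply the same construction to the transpose of $M_1$, with $2\sqrt2\gamma$ in
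place of $\gamma$, and call the result $M_0$. This time we may take
$s=\exp(C\gamma^6)$. Since $M_0$ has integer entries, the bound on the sums of
squares in its columns also bounds the number of their non-zero entries. The
remaining properties follow as for $M_1$.
\end{proof}

\section{Decomposition of Schur idempotents}\label{s_main}

In this section, we combine the preceding results and return to an arbitrary
masa $\cl D$.

\begin{theorem}\label{t_main}
There is an absolute constant $C$ with the following property. Let
$\gamma\geq1$, and let $\Phi$ be a Schur multiplier with integer-valued symbol
and $\|\Phi\|\leq\gamma$. Then
\[ \Phi=\sum_{j=1}^L\epsilon_j\Theta_j,\qquad L\leq(2\gamma)^{C\gamma}, \]
where $\epsilon_j\in\{-1,1\}$ and $\Theta_j\in\fI_1$ for $j=1,\dots,L$. In
particular, this holds for every Schur idempotent of norm at most $\gamma$.
\end{theorem}
\begin{proof}
Let $M$ be a finite integer matrix with $\mn M\leq\gamma$. By Proposition
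\ref{p_red} and Theorem \ref{t_degree}, applied with $8\gamma$ in place of
$\gamma$ and with $\log_22D\leq C\gamma^6$,
\begin{equation}\label{eq_fin}
\beta(M)\leq C\gamma^4(C\gamma^7)^{C\gamma}\leq(2\gamma)^{C\gamma}.
\end{equation}
A $\{0,1\}$-valued matrix is blocky precisely when it has no $2\times2$ submatrix
with exactly three non-zero entries. This condition is closed under entrywise
limits. By compactness, (\ref{eq_fin}) therefore holds for every countable
integer matrix whose finite submatrices have norm at most $\gamma$.

The passage to a general masa is as in \cite{bghjn}. Write the symbol $\varphi$
of $\Phi$ in the form (\ref{eq_haag}), over the reals, and let $U$ and $V$ be the
essential ranges of $u$ and $v$. By continuity of the inner product,
$\sca{a,b}\in\bb Z$ for all $a\in U$ and $b\in V$. Partition each of the
separable sets $U$ and $V$ into countably many Borel sets of diameter less than
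$\gamma^{-1/2}$. The inner product is constant on the product of any two parts,
and its values form a countable integer matrix whose finite submatrices have norm
at most $\gamma$. Decompose this matrix into blocky matrices, and pull the
decomposition back along $u$ and $v$. Each blocky matrix becomes the symbol of a
map $T\mapsto\sum_iQ_iTP_i$ in $\fI_1$.
\end{proof}

\begin{corollary}\label{c_lattice}
Let $\Phi\in\fI$ have norm at most $\gamma$. Then $\Phi$ is the symmetric
difference, in the Boolean lattice $\fI$, of at most $(2\gamma)^{C\gamma}$
elements of $\fI_1$. Its range is contained in the sum of at most
$(2\gamma)^{C\gamma}$ ternary masa-bimodules.
\end{corollary}
\begin{proof}
For the first statement, reduce the symbols in Theorem \ref{t_main} modulo $2$.
The second holds because the range of each $\Theta_j$ is a ternary masa-bimodule
\cite{kp}.
\end{proof}

\begin{remark}
Together with \cite[Corollary 3.12 and Section 6]{elt}, Corollary
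\ref{c_lattice} shows that the range of every Schur idempotent is completely
hyperreflexive, which answers \cite[Question 3.13]{elt}. This qualitative
consequence already follows from \cite{bghjn}.
\end{remark}

The argument above has two sources of exponential growth: the choice of the
scale $k$ in Proposition \ref{p_round}, and the number of steps in the induction
of Theorem \ref{t_degree}. We do not know whether either can be avoided.

\begin{question}
Is every Schur idempotent of norm $\gamma$ a signed sum of $\exp(o(\gamma))$, or
even of polynomially many, contractive Schur idempotents?
\end{question}

\end{document}
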